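# Recoil, Universality, and the Energy of Heavy Polarons in ultracold Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the ground-state energy of an impurity in a three-dimensional Fermi sea departs from its static value when the impurity is heavy but mobile. Matching upper and lower bounds give the expansion through first order in $m_\uparrow/m_\downarrow$, for every nonzero scattering length and every resonance width. Besides a logarithm, the correction contains an explicit integral and a universal function of the phase shift at the Fermi surface. This function is symmetric about resonance. In particular, for a broad resonance we obtain in closed form the difference between the energies at scattering lengths $a$ and $-a$.

## 1. Introduction

A single impurity in an ideal Fermi gas is among the simplest strongly correlated systems, and it is the starting point for describing polarized quantum mixtures. Its theory was reviewed by Massignan, Zaccanti and Bruun [1]. At strong coupling that theory rests on variational wave functions [2], whose accuracy is judged against Monte-Carlo data and experiments. The exact reference point in three dimensions is the infinitely heavy impurity, whose energy follows from Fumi's theorem [3,4].

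Moving away from this point is relevant for K-Li and Cs-Li mixtures [5,6], but it is not a routine perturbative problem. The mean square momentum of the impurity diverges at short distances because the interaction has zero range. It also diverges at the Fermi surface because of the orthogonality catastrophe [7].

Several partial results are available. Bishop's weak-coupling expansion contains a logarithm of the mass ratio [8], and Trefzger and Castin studied large masses with one particle-hole pair [9]. Using a gapped dispersion found by Kain and Ling [10], Chen *et al.* obtained a variational "mass-gap" upper bound which recovers Fumi's energy [11].

The closest work to ours is by Ramos Rodríguez, Orso and Van Houcke [12]. They showed that the mass-gap energy contains the term $(2/\pi^2)\epsilon_F\sin^2\!\delta\,(m_\uparrow/m_\downarrow)\ln(m_\downarrow/m_\uparrow)$, with $\delta$ the phase shift at the Fermi surface. Their Monte-Carlo data at unitarity follow this logarithm and lie slightly below the bound. The rigorous lower bound of Moser and Seiringer [13] shows that the energy shift stays finite in the thermodynamic limit, but it involves an unspecified constant.

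Here we prove that this logarithm is exact, and we obtain the term that follows it. We define the model and state the result in Sec. 2. In Sec. 3 we show that recoil correlates the fermions appreciably only in a thin shell around the Fermi surface. In Sec. 4 we show that the contribution of this shell is universal, which completes the proof. We conclude in Sec. 5.

## 2. Basic scenario and main result

### 2.1 The model

We set $\hbar=2m_\uparrow=k_F=1$, so that $\epsilon_F=1$. We write $r=m_\uparrow/m_\downarrow$, $y=1/k_Fa$ and $R=k_FR^*\ge0$, where $R^*$ is the range parameter. The majority atoms have momenta $k\le\Lambda$ in a periodic box of volume $V$.

Let $\xi_k=k^2-1$ and $n_{\bf k}=a^\dagger_{\bf k}a_{\bf k}$. The excitation number $\tilde n_{\bf k}$ equals $n_{\bf k}$ for $k\ge1$ and $1-n_{\bf k}$ for $k<1$. In the frame of the impurity [14], the Hamiltonian at total momentum $\bf Q$ is

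$$H_{\bf Q}=\sum_{\bf k}|\xi_k|\tilde n_{\bf k}+\frac{r\,({\bf P}-{\bf Q})^2}{1+rn_b}+U,\qquad {\bf P}=\sum_{\bf k}{\bf k}\,n_{\bf k}.\tag{1}$$

With $\psi=V^{-1/2}\sum a_{\bf k}$, the interaction is

$$U=\begin{cases}(\lambda^2/g-1)\,n_b-\lambda(b^\dagger\psi+\psi^\dagger b),&R>0,\\ -g\,\psi^\dagger\psi,&R=0.\end{cases}\tag{2}$$

The fermionic mode $b$ is occupied when the impurity is bound in the closed channel. For $R=0$ it is absent, and we set $n_b=0$ and $1/\lambda=0$. The couplings

$$\frac1g=\frac1{1+r}\left(\frac{\Lambda}{2\pi^2}-\frac y{4\pi}\right),\qquad \frac1{\lambda^2}=\frac{R}{4\pi(1+r)^2}$$

give the two-body phase shift $k\cot\delta_k=-y-Rk^2$, with $0<\delta_k<\pi$. We write $\delta$ for its value at $k=1$.

The energy $E$ is the lowest eigenvalue of (1) over all total momenta and particle numbers. It is the cost of inserting the impurity at fixed chemical potential, whether the ground state is a polaron or a dressed dimer. For a static impurity it equals [3,4]

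$$E_\infty=-\theta(y)\kappa^2-\frac2\pi\int_0^1k\,\delta_k\,dk,$$

where, for $y>0$, $\kappa$ is the positive root of $\kappa+R\kappa^2=y$.

We take $V\to\infty$ and then $\Lambda\to\infty$, and omit terms that vanish in these limits. All statements hold for both the upper and the lower limit of $E$. The positive constants $C,c_0$ and the error terms are uniform for small $r$ and for $(y,R)$ in a bounded set.

### 2.2 Energy of a heavy impurity

Our main result is that, as $r\to0$,

$$\boxed{E=E_\infty+r\left[\frac{2}{\pi^2}\sin^2\!\delta\,\ln\frac1r+G(y,R)+\Phi(\delta)\right]+O\!\left(r^{17/16}\ln^2r\right).}\tag{3}$$

The function $\Phi$ is continuous, depends on the interaction only through $\delta$, and obeys

$$\Phi(\delta)=\Phi(\pi-\delta).\tag{4}$$

It is constructed in Sec. 4 from eigenvalues of explicit finite matrices. The function $G$ is

$$\begin{aligned}G={}&\lim_{t\to0^+}\left\{\frac2\pi\int_0^{\sqrt{1-t}}\!dk\,\sin^2\!\delta_k\left[\frac52y+\frac72Rk^2+\chi(k)\right]+\frac2{\pi^2}\sin^2\!\delta\,\ln t\right\}\\&+\frac{\sin2\delta}{2\pi}+\theta(y)\,\frac{2\kappa}{1+2R\kappa}\left[y+\frac32\kappa-2R\kappa^2+\chi(i\kappa)\right],\end{aligned}\tag{5}$$

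where

$$\chi(k)=\frac2\pi\left[3k\,{\rm artanh}\,k-2+\frac{k^2}{1-k^2}\right].$$

At the center of a broad resonance, $y=R=0$, this gives

$$E=-\frac12+r\left[\frac2{\pi^2}\left(\ln\frac4r-3\right)+\Phi(\pi/2)\right]+o(r).$$

### 2.3 Reflection between the BCS and BEC sides

By (4), $\Phi$ cancels from the energy difference of any two systems with the same $|y+R|$. Consider $R=0$ and $y>0$. The integral of $\chi$ in (5) is even in $y$, so

$$\begin{aligned}G(y,0)-G(-y,0)&=\frac{10y}\pi\left(1-y\,{\rm arccot}\,y\right)-\frac{2y}{\pi(1+y^2)}+5y^2+2y\chi(iy)\\&=-\frac{2y^2}\pi\left[\arctan y+\frac y{1+y^2}\right].\end{aligned}$$

Since $E_\infty=-[(1+y^2)(\pi/2+\arctan y)+y]/\pi$ in this case, we obtain

$$\boxed{E(y)-E(-y)=-\frac2\pi\left[1+(1+r)y^2\right]\left[\arctan y+\frac y{1+y^2}\right]+O\!\left(r^{17/16}\ln^2r\right).}\tag{6}$$

Through first order in the mass ratio, the energy on the BCS side therefore fixes the one on the BEC side, also at strong coupling.

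Two formal checks are available, neither of which is used in the proof. The first is weak coupling with $R=0$, where (5) gives $G\simeq2a/3\pi+(4\ln2-4)a^2/\pi^2$. Second-order perturbation theory in the model of Sec. 4.1 gives $\Phi\simeq(3-4\ln2)a^2/\pi^2$. The bracket in (3) then becomes $2a/3\pi+(2a^2/\pi^2)[\ln(1/r)-1/2]$, which is the order-$r$ part of Bishop's formula [1,8].

The second is the BEC limit. Inserting the mean-field value of $E(-y)$ in (6) yields $E(y)\simeq-(1+r)y^2-1+2(1+r)/3\pi y$ for $y\gg1$. To first order in $r$, this is the dressed dimer energy quoted in [1], with an atom-dimer scattering length equal to $a$.

## 3. Many-body calculation

Fix an integer $K$ and define

$$r^{-1/8}\le K\le r^{-1/4},\qquad\eta=Kr,\qquad\ell=\ln(1/r).\tag{7}$$

Then $\eta\le K^{-3}$ and $\ell\le8\ln K$. Modes with $|\xi_k|\le\eta$ form the *shell*, and the others are *outer* modes. We abbreviate $A=(2/\pi^2)\sin^2\delta$, and $\rho=1/4\pi^2$ is the density of states at the Fermi surface.

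### 3.1 A quadratic starting point

We give the outer modes the dispersion of Refs. [10,11], $e_k=\xi_k+rk^2\,{\rm sgn}\,\xi_k$, and keep $e_k=\xi_k$ in the shell. Write

$$\sum_{\bf k}|e_k|\tilde n_{\bf k}+U=E_*+H_*,$$

where $E_*$ is the ground-state energy of the left side, so that $H_*\ge0$. Then, exactly,

$$H_{\bf Q}=E_*+H_*+\frac{r({\bf P}-{\bf Q})^2}{1+rn_b}-r\sum_{\rm out}k^2\tilde n_{\bf k}.\tag{8}$$

Let $h$ be the one-body Hamiltonian of the quadratic problem. The function

$$D(z)=\frac1g-\frac{1+z}{\lambda^2}-\frac1V\sum_{\bf k}\frac1{e_k-z}$$

is a positive multiple of $\det(h-z)/\prod(e_k-z)$. Its phase counts the levels displaced across a given energy, so

$$E_*=\frac1\pi\,{\rm Im}\int_{\mathcal C}\ln D(z)\,dz.$$

The contour starts at a fixed real point below the spectrum, passes through the upper half-plane to $i$, and descends the imaginary axis to $0$. The spectral representation of $D$ gives $|\ln D(i\nu)|\le C+|\ln\nu|$ on the last part, so the limits in $V$ and $\Lambda$ may be taken inside the integral. With $w=\sqrt{1+z}$ and ${\rm Im}\,w>0$, they give

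$$4\pi D=-\frac y{1+r}-\frac{Rw^2}{(1+r)^2}-\frac{iw}{(1+r)^{3/2}}+\frac2\pi\int_0^{\sqrt{1+\eta}}\!k^2dk\left[\frac1{(1+r)k^2-w^2}-\frac1{e_k-z}\right].$$

We expand $D=D_0+rD_1+\dots$ at fixed $\eta$. Using

$$\int_0^1\frac{k^4dk}{(k^2-w^2)^2}=1+\frac{3\pi i}4w-\frac32w\,{\rm artanh}\,w-\frac{w^2}{2(1-w^2)},$$

we find $4\pi D_0=-(y+Rw^2+iw)$ and

$$D_1=\frac{y+2Rw^2-\frac32iw+\chi(w)}{4\pi}-\rho\int_{-\eta}^{\eta}\frac{(1+\xi)^{3/2}\,{\rm sgn}\,\xi}{(\xi-z)^2}\,d\xi.\tag{9}$$

On the contour $|D_0|\ge c_0$. Since only the outer energies $e_k$ depend on $r$, we also have $|\partial_r^jD|\le C(\eta+|z|)^{-j}$ for $j=1,2$. Hence

$$E_*=E_\infty+\frac r\pi\,{\rm Im}\int_{\mathcal C}\frac{D_1}{D_0}\,dz+O(r^2/\eta).$$

To evaluate the integral, stop the contour at $it$ and let $t\to0$. Note that $1/D_0(i0)=e^{i\delta}\sin\delta/\pi\rho$.

For the first term of (9), deform the contour onto the real axis. The interval $(-1,-t)$, the quarter circle from $-t$ to $it$, and the half circle around the dimer pole give the three terms of (5), in that order. Their sum is $G+A\ln(1/t)+o(1)$.

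On the imaginary axis, the second term of (9) equals $2\rho\eta^2/[i\nu(\eta^2+\nu^2)]$, up to a remainder whose integral is $O(\eta)$. It contributes $-A\ln(\eta/t)+O(\eta)$. Altogether,

$$E_*=E_\infty+r\left[A\ln\frac1\eta+G\right]+O(r/K).\tag{10}$$

### 3.2 One-body bounds

We write $d\Gamma(X)$ for the second quantization of a one-body operator $X$, and $a(f)$ for the annihilator of an orbital $f$. For $X\ge0$ and a projector $\gamma$, with $\gamma^\perp=1-\gamma$, the Cauchy-Schwarz inequality and the Pauli principle give

$$d\Gamma(X)\le2\,{\rm tr}(\gamma X)+2\,d\Gamma(\gamma^\perp X\gamma^\perp).\tag{11}$$

Define the vector $u$ by $a(u)=\lambda b$ for $R>0$ and $a(u)=g\psi$ for $R=0$. In both cases $(hf)_{\bf k}=e_kf_{\bf k}-V^{-1/2}\langle u,f\rangle$. An eigenvector with eigenvalue $e\ne e_k$ therefore has

$$f_{\bf k}=\frac{\langle u,f\rangle}{\sqrt V\,(e_k-e)}.\tag{12}$$

Let $\mu$ be the spectral measure of $h$ in the vector $u$. Since $\langle u,(h-z)^{-1}u\rangle-1/D(z)$ is a real constant,

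$$\int\frac{t\,d\mu(e)}{e^2+t^2}\le\frac1{|{\rm Im}\,D(it)|},\qquad|{\rm Im}\,D(it)|\ge\frac1V\sum_{\bf k}\frac t{e_k^2+t^2}.\tag{13}$$

The last sum is at least $c_0$ for $\eta\le t\le1$.

At high momenta we separate the regular part of the wave function, as is usual for point interactions [13]. Define the positive form

$$q_p(f)=\sum_{k>p}e_k\left|f_{\bf k}-\frac{\langle u,f\rangle}{\sqrt V e_k}\right|^2=\sum_{k>p}\frac{|(hf)_{\bf k}|^2}{e_k}.$$

With $\zeta=\langle u,f\rangle$, completing the square gives

$$\langle f,hf\rangle=q_p(f)+\sum_{k\le p}\left[e_k|f_{\bf k}|^2-\frac{2\,{\rm Re}\,\bar\zeta f_{\bf k}}{\sqrt V}\right]+|\zeta|^2\left[\frac1g-\frac1V\sum_{k>p}\frac1{e_k}\right]-|f_b|^2.$$

The coefficient of $|\zeta|^2$ exceeds $2$ for a sufficiently large constant $p=p_0$. Consequently $q_p+|u\rangle\langle u|\le h+C$ for all $p\ge p_0$. This implies $\int d\mu/(e+C)\le1$, and together with (13),

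$$\mu([-2\eta,2\eta])\le C\eta,\qquad\int_{|e|>2\eta}\frac{d\mu}{|e|}\le C\ell,\qquad\mu((-\infty,1))\le C.\tag{14}$$

Now apply (11) to $q_p$ with $\gamma=1(h<1)$. By (12) and (14), ${\rm tr}(\gamma q_p)\le CV^{-1}\sum_{k>p}e_k^{-3}\le Cp^{-3}$. Also $\gamma^\perp q_p\gamma^\perp\le Ch\gamma^\perp$. Thus

$$d\Gamma(q_p)\le C(H_*+p^{-3}).\tag{15}$$

### 3.3 Counting the excitations

Set $p=K^{1/8}$, $N=n_b+\sum_{\rm out}\tilde n_{\bf k}$ and $N_t=n_b+\sum_{k^2>t}n_{\bf k}$. We claim that, for some number $n_0\le C\ell K^{1/4}$,

$$\int_{p^2}^\infty(N_t-1)_+\,dt\le C(H_*+K^{-3/8}),\tag{16}$$

$$(N-n_0)_+\le C(H_*/\eta+\ell K^{-1/2}).\tag{17}$$

Both bounds rest on the fact that an orbital holds at most one fermion. Let $N_I$ count the fermions in a set $I$ of modes, and let $\Pi_I$ project onto the part of their span orthogonal to one chosen orbital. Then $N_I-d\Gamma(\Pi_I)$ commutes with $N_I$ and takes the values $0$ and $1$. Therefore

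$$(N_I-1)_+\le d\Gamma(\Pi_I).\tag{18}$$

For $N_t$, choose the orbital with components $1/(\sqrt Ve_k)$ for $k^2>t$ and $1/\lambda$ on $b$. Subtracting $\langle u,f\rangle$ times this orbital from $f$ removes its $b$ component, so

$$\|\Pi_If\|^2\le\sum_{k^2>t}\left|f_{\bf k}-\frac{\langle u,f\rangle}{\sqrt Ve_k}\right|^2.$$

Integrating over $t$, and using $k^2-p^2\le e_k$ and (15), proves (16). Taking $t=p^2$ gives also $(N_{p^2}-1)_+\le C(H_*+K^{-5/8})$.

Next, divide the outer modes with $k\le p$ into $O(\ell)$ blocks $t\le\pm e_k<2t$, where $t=2^j\eta$. Divide each block into $O(K^{1/4})$ cells $I$ of energy width at most $tK^{-1/4}$. In each cell choose the constant orbital.

Consider a block of positive energies containing $M$ modes. Put $\Pi=\sum_I\Pi_I$ and $\gamma=1(h<t/2)$. For $e<t/2$, the factor $1/(e_k-e)$ in (12) varies within a cell by at most $tK^{-1/4}/(t-e)^2$. Moreover $(t-e)^4\ge t^2(t^2+e^2)/20$. It follows that

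$${\rm tr}(\gamma\Pi)\le20K^{-1/2}\,\frac MV\int\frac{d\mu(e)}{t^2+e^2}\le100K^{-1/2}.$$

The last step uses (13), which gives $|{\rm Im}\,D(it)|\ge M/5tV$. By (11) and (18), this block satisfies

$$\sum_I(N_I-1)_+\le200K^{-1/2}+4H_*/t.$$

Blocks of negative energies obey the same bound, with holes in place of particles and $-h$ in place of $h$. Summing over the blocks proves (17), with $n_0$ equal to the number of cells plus one.

### 3.4 Lower bound

Let ${\bf P}_{\rm sh}$ be the momentum carried by the shell. Define

$$F({\bf v})=\min(v^2,K^{5/4}),\qquad\Delta=\min_{{\bf Q}\in\mathbb R^3}\,\min{\rm spec}\left[H_*+rF({\bf P}_{\rm sh}-{\bf Q})\right].$$

In this subsection and the next we prove

$$|E-E_*-\Delta|\le C\ell K^{-3/4}\Delta+Cr\ell^2K^{-1/4}.\tag{19}$$

Group the outer modes in pairs $\{{\bf k},-{\bf k}\}$. The mode ${\bf k}=0$ carries no recoil and can be ignored here. The odd combination in each pair does not couple to the impurity, so it is an eigenmode of $h$. If $o_{\bf k}$ is its excitation number, $H_*$ contains the decoupled term $H_{\rm odd}=\sum_{\rm pairs}|e_k|o_{\bf k}$.

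The operator $\frac12H_{\rm odd}+r({\bf P}-{\bf Q})^2/(1+rn_b)$ conserves $n_b$, the shell occupations, and the number of excitations in each pair. We bound it with all these numbers fixed.

A doubly excited pair has zero momentum and $o_{\bf k}=1$. A singly excited pair acts as a spin, with momentum $\tau^z{\bf k}$ and $o_{\bf k}=(1-\tau^x)/2$. Label these spins $i=1,\dots,n$ in order of decreasing $k$. Put ${\bf v}={\bf P}_{\rm sh}-{\bf Q}$ and ${\bf S}_i={\bf v}+\sum_{j>i}\tau_j^z{\bf k}_j$, so that ${\bf S}_0={\bf P}-{\bf Q}$.

For $\alpha>0$, the lowest eigenvalue of $\alpha(1-\tau^x)/2+\alpha'\tau^z$ is at least $-\alpha'^2/\alpha$. Every outer mode satisfies $8rk^2/|e_k|\le x$, where $x=16/K$. Hence, for $0\le r'\le r$,

$$\tfrac12|e_{k_i}|\,o_i+r'({\bf S}_i+\tau_i^z{\bf k}_i)^2\ge r'k_i^2+r'(1-x)\,{\bf S}_i^2.\tag{20}$$

This inequality removes one spin, extracts its recoil energy, and slightly reduces the recoil coefficient for the remaining spins. The fastest particle in the open channel keeps its full recoil energy. This is what preserves the renormalization of the contact interaction.

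We apply (20) successively for $i=1,\dots,n$, starting from $r/(1+rn_b)\ge r(1-x)^{n_b}$. For doubly excited pairs we use $|e_k|/2\ge2rk^2$. Equation (8) then gives

$$H_{\bf Q}\ge E_*+H_*-\tfrac12H_{\rm odd}+rF({\bf v})-r\mathcal R,$$

$$\mathcal R=\sum_ik_i^2\min\{1,x(i-1+n_b)\}+xNF({\bf v}).$$

We split $k_i^2\le p^2+(k_i^2-p^2)_+$. At most $(N_t-1)_+$ spins have both $k_i^2>t$ and $i-1+n_b\ge1$. Therefore

$$\mathcal R\le p^2N\min(1,xN)+\int_{p^2}^\infty(N_t-1)_+\,dt+xNF.$$

With $Z=(N-n_0)_+$, we have

$$N\min(1,xN)\le Z+xn_0(n_0+Z),\qquad xNF\le xn_0F+xK^{5/4}Z.$$

Inserting (16) and (17) yields

$$r\mathcal R\le\vartheta\,(H_*+rF)+Cr\ell^2K^{-1/4},\qquad\vartheta=C\ell K^{-3/4}.$$

For small $r$ we have $\vartheta\le1/2$, so

$$H_{\bf Q}\ge E_*+(1-\vartheta)(H_*-H_{\rm odd}+rF)-Cr\ell^2K^{-1/4}.$$

The odd outer modes decouple from $H_*+rF$, so removing $H_{\rm odd}$ does not change its lowest eigenvalue. This proves the lower bound in (19).

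### 3.5 Upper bound

We need one preliminary estimate. If $f$ is supported in the shell and $|f_{\bf k}|\le V^{-1/2}$, then in every normalized state

$$|\langle a^\dagger(f)a(u)\rangle|\le C\ell\,(\eta+\langle H_*\rangle).\tag{21}$$

To see this, split $u=u_0+u_++u_-$ into its spectral parts with $|h|\le2\eta$, $h>2\eta$ and $h<-2\eta$. Both $\|f\|^2$ and $\|u_0\|^2$ are at most $C\eta$. By (14) and Cauchy-Schwarz, $a^\dagger(u_+)a(u_+)$ and $a(u_-)a^\dagger(u_-)$ are at most $C\ell H_*$. Anticommuting $a(u_-)$ to the left produces the overlap $\langle u_-,f\rangle$, which is $O(\eta\ell)$ by (12) and (14). These bounds give (21).

Now let $\bf Q$ and $\Psi$ attain $\Delta$. The state $\Psi$ has no odd outer excitations. We localize it in ${\bf P}_{\rm sh}$ by the IMS method [15]. Let $j$ be a smooth real radial function, scaled to be supported in a ball of diameter $K^{5/8}$, with $\int j^2=1$. Put $\Psi_{\bf s}=j({\bf P}_{\rm sh}-{\bf s})\Psi$, so that $\int d^3s\,\|\Psi_{\bf s}\|^2=1$.

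Let ${\bf Q}'$ be the point nearest to $\bf Q$ in the supporting ball around $\bf s$. On that ball,

$$({\bf P}_{\rm sh}-{\bf Q}')^2\le F({\bf P}_{\rm sh}-{\bf Q}).$$

Rounding ${\bf Q}'$ to an allowed momentum costs nothing as $V\to\infty$.

In $\Psi_{\bf s}$ no outer pair is doubly excited, and every spin has $\tau^x=1$. The cross terms of the recoil therefore vanish, as in the variational state of [11]:

$$\langle({\bf P}-{\bf Q}')^2\rangle=\Big\langle({\bf P}_{\rm sh}-{\bf Q}')^2+\sum_{\rm out}k^2\tilde n_{\bf k}\Big\rangle.$$

We use $\Psi_{\bf s}$ as a trial state for $H_{{\bf Q}'}$ in (8) and integrate over $\bf s$:

$$E-E_*\le\int d^3s\,\langle\Psi_{\bf s}|H_*+rF({\bf P}_{\rm sh}-{\bf Q})|\Psi_{\bf s}\rangle.$$

This integration multiplies a term that changes ${\bf P}_{\rm sh}$ by $\bf q$ by the factor $\int d^3s\,j({\bf s})j({\bf s}+{\bf q})=1-O(q^2K^{-5/4})$. Only the couplings of the shell modes are affected. The change is $CK^{-5/4}[a^\dagger(f)a(u)+{\rm h.c.}]$ with $f$ as in (21). For $R=0$ there is an additional term of norm $O(g)$, which vanishes as $\Lambda\to\infty$.

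Since $\langle H_*\rangle\le\Delta$ in the state $\Psi$, we find $E-E_*\le\Delta+C\ell K^{-5/4}(\eta+\Delta)$. This completes the proof of (19).

## 4. Universality at the Fermi surface

### 4.1 A reference model

We compare $\Delta$ with the same quantity in a model that knows only the phase shift $\delta$. Put $W=K^2\eta$ and consider

$$\begin{aligned}H_K={}&\sum_i|e_i|\tilde n_i+W\pi\rho\cot\delta\;n_b-\sqrt W\sum_i\phi_i(b^\dagger a_i+a_i^\dagger b)\\&+rF\Big(\sum_{i\in{\rm shell}}{\bf p}_in_i-{\bf Q}\Big).\end{aligned}\tag{22}$$

Its modes are chosen as follows.

- **Outer modes.** Divide $\eta+r<|e|<W$ into intervals of width $\eta K^{-2}$. Each interval carries one mode at its midpoint, with $\phi_i^2=\rho\eta K^{-2}$.
- **Shell modes.** Divide $\eta K^{-6}<|e|<\eta$ into intervals of width $\eta K^{-9}$, and the unit sphere into spherical polygons of diameter at most $K^{-9}$. Each cell, consisting of an interval and a polygon of area $\Omega_i$, carries one mode. Its energy is the midpoint, ${\bf p}_i$ is a fixed point of the polygon, and $\phi_i^2=\rho\eta K^{-9}\Omega_i/4\pi$.

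Let $rY_K(\delta)$ be the lowest eigenvalue of (22), minimized over $\bf Q$, minus the lowest eigenvalue without the last term. At fixed $K$ every term of (22) is proportional to $r$. Thus $Y_K\ge0$ is independent of $r$, and it is continuous in $\delta$.

Replace each $a_i$ by the creation operator of the mode with opposite energy (and, in the shell, the same ${\bf p}_i$), and replace $b$ by $-b^\dagger$. This transformation reverses $\cot\delta$. Otherwise it only redefines $\bf Q$ and adds a constant, which cancels in $Y_K$. Hence

$$Y_K(\delta)=Y_K(\pi-\delta).\tag{23}$$

We now show, in two steps, that

$$\Delta=rY_K(\delta)+O(r\ell K^{-3/4}).\tag{24}$$

### 4.2 Replacing the outer modes

In the problem defining $\Delta$, the shell has the Hamiltonian $H_{\rm sh}=\sum_{\rm shell}|\xi_k|\tilde n_{\bf k}+rF$. It couples to the other modes only through $c=V^{-1/2}\sum_{\rm shell}a_{\bf k}$, and $n_{\rm sh}=\{c,c^\dagger\}\le C\eta$.

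The other modes are quadratic, so they can be integrated out exactly at inverse temperature $\beta$ [16]. They leave in the action the term $-\sum_\nu\bar c_\nu c_\nu/D_{\rm out}(i\nu)$. Here $\nu$ runs over fermionic Matsubara frequencies, and $D_{\rm out}$ is $D$ with the shell omitted. For the outer modes of (22), the corresponding function is

$$D_K(z)=\pi\rho\cot\delta-\frac zW-\sum_{\rm out}\frac{\phi_i^2}{e_i-z}.$$

*Comparison of the two functions.* For $|z|\le\eta/2$, and for $z=i\nu$ with $|\nu|\le W$,

$$|D_K(z)-D_{\rm out}(z)|\le C(\eta+|z|)/W.\tag{25}$$

Indeed, for $|e|<1/2$ the true outer modes have density of states $\rho\sqrt{1+e}+O(r)$, with edges at $\pm(\eta+r)+O(r\eta)$. The constant part $\rho$ reproduces the sum in $D_K$. Its errors are $O(|z|/W)$ from $|e|>W$, $O(K^{-2})=O(\eta/W)$ from the discretization, and $O(r)$ from the edges.

The rest of the density is $O(|e|+r)$. Together with all remaining terms of $D_{\rm out}$, it gives ${\rm Re}\,D_0(i0)+O((\eta+|z|)\ell)$. Since ${\rm Re}\,D_0(i0)=\pi\rho\cot\delta$ and $\ell\le C/W$, Eq. (25) follows.

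Both functions are analytic for $|z|<\eta$. By Schwarz's lemma and (25),

$$(D_K-D_{\rm out})(i\nu)=d+O(|\nu|/W)\quad\text{for }|\nu|\le\eta,\qquad|d|\le C\eta/W.\tag{26}$$

For $|\nu|\ge\eta$, we have $|{\rm Im}\,D_K|\ge c_0$ and ${\rm Re}\,D_K=\pi\rho\cot\delta$. Also $|D_{\rm out}|\ge c_0$, as one sees from its imaginary part for $|\nu|\le\Lambda^2$ and from its real part beyond. Both functions lie in the same half-plane, and the argument of $D_K$ stays away from the real axis. Therefore $D_s=(1-s)D_{\rm out}+sD_K$ satisfies

$$|D_s(i\nu)|\ge c_0\left[(1-s)|D_{\rm out}|+s|D_K|\right],\qquad|\nu|\ge\eta.\tag{27}$$

*Interpolation.* For $0<s\le1$, the function $D_s$ has the form $d_0-d_1z-\sum\phi^2/(e-z)$ with $d_1>0$. It thus describes a finite quadratic system, with a level $b$ of energy $d_0/d_1$ and coupling $d_1^{-1/2}$. For $R=0$, the limit $s\to0$ sends this level to $+\infty$ and restores the contact interaction.

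Fix $\bf Q$, and let $\Delta_s$ be the difference between the free energies with and without $rF$. We normalize Green's functions so that a free level has $\langle\!\langle a;a^\dagger\rangle\!\rangle=1/(e-z)$. Put $\mathcal G=\langle\!\langle c;c^\dagger\rangle\!\rangle$ and

$$T=\frac{\langle\!\langle b;b^\dagger\rangle\!\rangle}{d_1}=\frac1{D_s}+\frac{\mathcal G}{D_s^2}.$$

Differentiating the action gives the exact identity

$$\frac{d\Delta_s}{ds}=-\frac1\beta\sum_\nu(D_K-D_{\rm out})(T-T^0),\tag{28}$$

where the superscript $0$ refers to the system without $rF$.

*High frequencies.* The equation of motion for $c$ is

$$\left(z+\frac{n_{\rm sh}}{D_s}\right)\mathcal G=\langle\!\langle[c,H_{\rm sh}];c^\dagger\rangle\!\rangle-n_{\rm sh}.$$

At $z=i\nu$, the factor on the left has modulus at least $|\nu|$. The Lehmann representation gives $|\langle\!\langle X;c^\dagger\rangle\!\rangle|\le2\|X\|\|c\|/|\nu|$. Furthermore $\|[c,H_{\rm sh}]\|\le3\sqrt{n_{\rm sh}}\,\eta K^{1/4}$, with or without $rF$. Subtracting the two equations of motion gives

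$$|\mathcal G-\mathcal G^0|\le C\eta^2K^{1/4}/\nu^2.$$

By (25) and (27),

$$\int_0^1ds\,\frac{|D_K-D_{\rm out}|}{|D_s|^2}\le C\,\frac{|D_K-D_{\rm out}|}{|D_K||D_{\rm out}|}\le C\min(|\nu|/W,1).$$

As $\beta\to\infty$, the frequencies $|\nu|>\eta$ thus change $\Delta_s$ by at most $C\ell\eta^2K^{1/4}/W=Cr\ell K^{-3/4}$.

*Low frequencies.* We have $T(z)=\int dm(\omega)/(\omega-z)$ with a positive measure $m$. By (27) and $|\mathcal G(i\eta)|\le n_{\rm sh}/\eta$, we also have $|T(i\eta)|\le C$. For $|\nu|\le\eta$, the spectral representation then gives $|T(i\nu)|\le C\eta/|\nu|$ and

$$|{\rm Re}\,T(i\nu)-{\rm Re}\,T(i\eta)|\le\int dm(\omega)\,\frac{\eta^2}{\omega^2+\eta^2}\,\frac{|\omega|}{\omega^2+\nu^2}.$$

The imaginary parts cancel between $\pm\nu$, and $\beta^{-1}\sum_\nu|\omega|/(\omega^2+\nu^2)\le1/2$. Hence

$$\Big|\frac1\beta\sum_{|\nu|\le\eta}T(i\nu)\Big|\le C\eta.$$

The same bounds hold for $T^0$. We use the last bound for the constant $d$ in (26), and the pointwise bound for the remainder. These frequencies then contribute at most $C\eta^2/W=Cr/K$ to (28).

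All estimates are uniform in $\bf Q$. Letting $\beta\to\infty$ and minimizing over $\bf Q$, we find that replacing the outer modes changes $\Delta$ by $O(r\ell K^{-3/4})$.

### 4.3 Replacing the shell

The shell now couples to $b$ through $-\sqrt W\sum\phi_{\bf k}(b^\dagger a_{\bf k}+{\rm h.c.})$, with $\phi_{\bf k}=V^{-1/2}$. This operator has norm $\sqrt W\|\phi\|$. The following three steps apply both with and without $rF$.

First, set $\phi_{\bf k}=0$ for $|\xi_k|\le\eta K^{-6}$. In each cell of Sec. 4.1, rescale the couplings so that $\sum\phi_{\bf k}^2=\phi_i^2$. The density of states is constant up to a relative error $O(\eta)$, so the energy changes by at most $C\sqrt{W\eta}\,(K^{-3}+\eta)\le Cr/K$.

Second, move the energy and momentum of each coupled mode to the values $(e_i,{\bf p}_i)$ of its cell. The shifts are at most $K^{-3}|\xi_k|$ and $(1+K^{-3}/\eta)|\xi_k|$, respectively. The change in the momentum of the filled sea is absorbed in $\bf Q$. Since $rF$ has Lipschitz constant at most $2\eta$, the change in the Hamiltonian is bounded by $CK^{-3}\sum_{\rm shell}|\xi_k|\tilde n_{\bf k}$.

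In the ground state before or after this change, the excitation energy of the shell is at most $\sqrt W\|\phi\|+rK^{5/4}\le C\eta K$. This follows by comparison with a trial state in which the shell is unexcited. The energy therefore changes again by at most $Cr/K$.

Third, the modes of each cell are now degenerate in energy and momentum, and only one combination of them couples to $b$. The other combinations, and the modes decoupled in the first step, have conserved occupations. Exciting them costs a non-negative energy and merely shifts $\bf Q$, so removing them leaves the minimum over $\bf Q$ unchanged.

What remains is the model (22). This proves (24).

### 4.4 The function $\Phi$

Put $\Phi_K=Y_K-A\ln K$. Combining (10), (19) and (24) gives, for every $K$ allowed by (7),

$$\frac{E-E_\infty}r-A\ln\frac1r-G=\Phi_K(\delta)+O\!\left(\frac{\ln^2K}{K^{1/4}}\,(1+|\Phi_K|)\right).\tag{29}$$

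The left side does not depend on $K$. Choose $r=K^{-8}$ and any interaction with phase shift $\delta$. Every integer $K'$ between $K$ and $K^2$ is then allowed by (7), so

$$|\Phi_{K'}-\Phi_K|\le C\,\frac{\ln^2K}{K^{1/4}}\,(1+|\Phi_K|+|\Phi_{K'}|).$$

The prefactors are summable along $K,K^2,K^4,\dots$. Iterating from a fixed large $K$ shows first that $\Phi_K$ is bounded, and then that it converges:

$$\Phi(\delta)=\lim_{K\to\infty}\left[Y_K(\delta)-\frac2{\pi^2}\sin^2\!\delta\,\ln K\right],\qquad|\Phi_K-\Phi|\le C\,\frac{\ln^2K}{K^{1/4}}.\tag{30}$$

The convergence is uniform on compact subsets of $(0,\pi)$, so $\Phi$ is continuous. The symmetry (4) follows from (23). Finally, taking $K=\lfloor r^{-1/4}\rfloor$ in (29) proves (3).

## 5. Conclusions and future perspectives

We have extended the exact energy of a static impurity through first order in the mass ratio, for broad and narrow resonances and at strong coupling. The logarithm of the mass-gap theory is exact. The next term is an explicit integral plus one symmetric function of the phase shift at the Fermi surface. The symmetry yields the closed relation (6) between the two sides of a broad resonance, which provides a test for variational and Monte-Carlo calculations.

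Several questions remain open. Equation (30) determines $\Phi$, but we have no closed form for it. The exponent $17/16$ is unlikely to be optimal, and we have not tracked the constants, so (3) does not supply an error bar at a given experimental mass ratio. Finally, our argument concerns the ground state. Extending it to the metastable repulsive polaron, which enters the criterion for itinerant ferromagnetism, would require a different method.

## References

[1] P. Massignan, M. Zaccanti and G. M. Bruun, Rep. Prog. Phys. **77**, 034401 (2014); arXiv:1309.0219.

[2] F. Chevy, Phys. Rev. A **74**, 063628 (2006).

[3] F. G. Fumi, Phil. Mag. **46**, 1007 (1955).

[4] R. Combescot, A. Recati, C. Lobo and F. Chevy, Phys. Rev. Lett. **98**, 180402 (2007).

[5] C. Kohstall *et al.*, Nature **485**, 615 (2012).

[6] M. Rautenberg, T. Krom, E. Lippi, L. Chomaz and M. Weidemüller, arXiv:2608.27322.

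[7] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967).

[8] R. F. Bishop, Ann. Phys. (N.Y.) **78**, 391 (1973).

[9] C. Trefzger and Y. Castin, EPL **101**, 30006 (2013).

[10] B. Kain and H. Y. Ling, Phys. Rev. A **96**, 033627 (2017).

[11] X. Chen, E. Dizer, E. Ramos Rodríguez and R. Schmidt, Phys. Rev. Lett. **135**, 193401 (2025); arXiv:2507.15957.

[12] E. Ramos Rodríguez, G. Orso and K. Van Houcke, arXiv:2612.34543.

[13] T. Moser and R. Seiringer, Ann. Henri Poincaré **20**, 1325 (2019); arXiv:1807.00739.

[14] T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953).

[15] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987).

[16] J. W. Negele and H. Orland, *Quantum Many-Particle Systems* (Addison-Wesley, 1988).
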